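\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{times}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent {\bf Proof:}\quad}
{\hfill$\Box$ \par \medskip}

\newcommand{\Nash}{\ensuremath{{\cal N}}}
\newcommand{\assign}{\ensuremath{{\cal A}}}

\begin{document}

\title{Utilitarian Resource Assignment by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the game of Koutsoupias and Papadimitriou in which
weighted tasks choose among resources with different delays, with the sum
of the tasks' costs as the social cost. Berenbrink, Goldberg, Goldberg and
Martin proved that the coordination ratio is at most $4w_{\max}$ when the
weights lie in $[1,w_{\max}]$. We prove their theorem, with the same
constant, by a few lines of counting. The proof uses no fractional
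assignments, no convexity and no auxiliary lemmas. A separate short
argument improves the bound to $2\sqrt{w_{\max}}$, which matches their
lower bound up to a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the game introduced by Koutsoupias and Papadimitriou~\cite{kp}, tasks of
various weights compete for resources such as servers or parallel links.
Every task picks one resource and pays for all of the work placed on it.
The coordination ratio, also known as the price of anarchy, measures how
much worse a selfish outcome can be than a centrally planned one.

Berenbrink, Goldberg, Goldberg and Martin~\cite{bggm} examined this ratio
for the utilitarian, or $L_1$, social cost. Their main theorem says that it
is controlled by the range of the task weights, whatever the delays and
however many tasks and resources there are.

Our purpose is to give a simpler proof of that theorem. Compare an
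equilibrium with any other assignment. At least half of the tasks of the
second assignment sit on resources that hold more than half as many tasks
as they do in the equilibrium. Such a resource cannot be very cheap, or the
worst-off task of the equilibrium would have moved to it. Writing this down
proves the theorem.

\subsection{The model}\label{sec:model}

We keep the notation of~\cite{bggm}. An instance consists of a set $R$ of
$m$ resources, with delays $d_\ell>0$, and a set $T$ of $n\geq 1$ tasks,
with weights $w_i\in[1,w_{\max}]$ summing to $W$. An {\em assignment} $A$
places each task $i$ on a resource $A_i$, and $\assign$ is the set of all
assignments. The {\em load} of a resource and the {\em cost} of an
assignment are
$$L(\ell,A)=d_\ell\sum_{i:\,A_i=\ell}w_i
\qquad\mbox{and}\qquad
C(A)=\sum_{i\in T}L(A_i,A).$$
We call $L(A_i,A)$ the load of task $i$.

An assignment $N$ is {\em Nash} if no task can reduce its load by moving
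alone to another resource. In other words,
\begin{equation}\label{eq:nash}
L(N_i,N)\;\leq\;L(\ell,N)+d_\ell w_i
\qquad\mbox{for all $i\in T$ and $\ell\in R$.}
\end{equation}
(For $\ell=N_i$ the inequality is trivial.) The set $\Nash$ of Nash
assignments is never empty~\cite{fkkms}. The {\em coordination ratio} is
$\max_{N\in\Nash}C(N)/\min_{A\in\assign}C(A)$.

\subsection{Results}

\subsubsection*{Section~\ref{sec:counting}: Coordination Ratio by Counting}

Theorem~\ref{thm:social} is the main theorem of~\cite{bggm} (Theorem~2.5
there). For every instance,
$$\frac{\max_{N\in\Nash}C(N)}{\min_{A\in\assign}C(A)}\leq 4w_{\max}.$$
Our proof needs only~(\ref{eq:nash}) and is contained entirely in
Section~\ref{sec:counting}.

\subsubsection*{Section~\ref{sec:sqrt}: Exact Order of Growth}

This section is a supplement, independent of Section~\ref{sec:counting}.
\begin{enumerate}\itemsep0ex
\item (Theorem~\ref{thm:sqrt}) The coordination ratio is at most
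$2\sqrt{w_{\max}}$.
\item (Lemma~\ref{lem:lower}, due to~\cite{bggm}) For $w_{\max}\geq 9$, it
can be at least $\lfloor\sqrt{w_{\max}}\rfloor/5$.
\end{enumerate}
Together these close the gap between $\sqrt{w_{\max}}$ and $w_{\max}$ that
was left in~\cite{bggm}.

\subsection{Alternative models and related work}\label{sec:alt}

Two earlier papers are closest to this one. The proof in~\cite{bggm} allows
tasks to be split and finds the best fractional assignment of unit tasks by
Lagrange multipliers. It then reduces to the case $m\leq n$, classifies
resources as fast or slow, and shows that the fast ones carry half of the
fractional assignment. A contradiction argument supplies a lightly loaded
fast resource, and two cases bound the cost of moving to it. We owe two
ideas to that proof: bounding the load of every task at once, and
discarding resources that carry at most half of the tasks (Observation~2.4
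there). Our contribution is to decide which resources to discard by
comparing the task counts of the two assignments directly. The fractional
optimum, and the steps built around it, are then unnecessary.

Hoefer and Souza~\cite{hs} consider the same social cost, which they call
total latency. They show that the worst-case ratio has order $n/t$, where
$t$ is the total weight after the weights are scaled to be at most~$1$.
Scaling by $w_{\max}$ gives $n/t\leq w_{\max}$, so this is another route to
a bound linear in $w_{\max}$. The usual way to obtain estimates of this
kind is to average the Nash inequalities in proportion to the speeds
$1/d_\ell$, as in~\cite{kp}, and to bound the optimum from below by
convexity. Section~\ref{sec:counting} needs neither step.
Section~\ref{sec:sqrt} does follow this pattern, and we claim no credit for
the averaging. The square root comes from the way the Cauchy--Schwarz
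inequality is applied to the optimum. We are not aware of an earlier
statement of Theorem~\ref{thm:sqrt}.

Other work changes the objective or the game. Czumaj and
V\"ocking~\cite{cv} determine the order of the coordination ratio for the
$L_\infty$ cost. L\"ucking, Mavronicolas, Monien and Rode~\cite{lmmr}
multiply each task's cost by its weight, which gives the present objective
when all weights are~$1$. Roughgarden and Tardos~\cite{rt} treat infinitely
divisible traffic, and their comparison of an equilibrium with an optimum
for twice the traffic is similar in spirit to our comparison of task
counts. Li and Ma~\cite{lm} bound the inefficiency of an objective that
includes ours by powers of the weight ratio, also using Cauchy--Schwarz.
Their tasks pay marginal social costs and have restricted choices, so their
equilibria are different from those considered here.

\section{Coordination Ratio by Counting}\label{sec:counting}

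\begin{theorem}[\cite{bggm}]\label{thm:social}
Every instance with task weights in $[1,w_{\max}]$ satisfies
$$\max_{N\in\Nash}C(N)\leq 4w_{\max}\min_{A\in\assign}C(A).$$
\end{theorem}

\begin{proof}
Fix $N\in\Nash$ and $A\in\assign$, and let $n_\ell$ and $a_\ell$ be the
numbers of tasks that they place on resource~$\ell$. Let $\lambda$ be the
largest load of a task in $N$, so that $C(N)\leq n\lambda$.
Applying~(\ref{eq:nash}) to that task gives
\begin{equation}\label{eq:count}
\lambda\leq w_{\max}(n_\ell+1)d_\ell\qquad\mbox{for every $\ell\in R$.}
\end{equation}

In $A$, the resources with $2a_\ell\leq n_\ell$ hold at most
$\sum_\ell n_\ell/2=n/2$ tasks in total. So at least $n/2$ tasks of $A$ use
a resource $\ell$ with $2a_\ell\geq n_\ell+1$. Since weights are at
least~$1$, each of these tasks has load
$$L(\ell,A)\;\geq\;a_\ell d_\ell\;\geq\;\frac{(n_\ell+1)d_\ell}{2}
\;\geq\;\frac{\lambda}{2w_{\max}},$$
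by~(\ref{eq:count}). Hence
$C(A)\geq n\lambda/(4w_{\max})\geq C(N)/(4w_{\max})$.
\end{proof}

\noindent{\bf Remark:\quad}
Like the original proof, this one bounds the load of each individual task.
No task in a Nash assignment pays more than $4w_{\max}$ times the average
that tasks pay in an optimal assignment.

\section{Exact Order of Growth}\label{sec:sqrt}

The proof above replaces every weight by $w_{\max}$ in $N$ and by $1$
in~$A$. Keeping the true weights gives a better bound, at the price of one
use of the Cauchy--Schwarz inequality.

\begin{theorem}\label{thm:sqrt}
Every instance with task weights in $[1,w_{\max}]$ satisfies
$$\max_{N\in\Nash}C(N)\leq 2\sqrt{w_{\max}}\,\min_{A\in\assign}C(A).$$
\end{theorem}

\begin{proof}
Fix $N\in\Nash$ and $A\in\assign$. Let $S$ be the set of resources used
by~$A$, so that $|S|\leq n$, and put $D_A=\sum_{\ell\in S}1/d_\ell$.
Dividing~(\ref{eq:nash}) by $d_\ell$ and summing over $\ell\in S$ gives
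$D_A\,L(N_i,N)\leq W+nw_i$. Summing over $i$, we get
\begin{equation}\label{eq:upper}
D_A\,C(N)\leq 2nW.
\end{equation}

For each $\ell\in S$, the quantities $w_i/L(\ell,A)$ with $A_i=\ell$ add up
to $1/d_\ell$. Thus $D_A=\sum_i w_i/L(A_i,A)$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:lower}
D_A\,C(A)
=\Bigl(\sum_{i\in T}\frac{w_i}{L(A_i,A)}\Bigr)
 \Bigl(\sum_{i\in T}L(A_i,A)\Bigr)
\geq\Bigl(\sum_{i\in T}\sqrt{w_i}\Bigr)^2
\geq n\cdot\frac{W}{\sqrt{w_{\max}}}.
\end{equation}
The last step uses $\sqrt{w_i}\geq 1$ in one factor and
$\sqrt{w_i}\geq w_i/\sqrt{w_{\max}}$ in the other. The theorem follows
from~(\ref{eq:upper}) and~(\ref{eq:lower}).
\end{proof}

The exponent $1/2$ cannot be lowered. This is shown by the example in
Lemma~3.2 of~\cite{bggm}, which we include for completeness.

\begin{lemma}[\cite{bggm}]\label{lem:lower}
For every $w_{\max}\geq 9$, some instance with weights in $[1,w_{\max}]$
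satisfies
$$\min_{N\in\Nash}C(N)\geq
\frac{\lfloor\sqrt{w_{\max}}\rfloor}{5}\min_{A\in\assign}C(A).$$
\end{lemma}

\begin{proof}
Let $n=\lfloor\sqrt{w_{\max}}\rfloor$. Take two resources of delay~$1$, two
tasks of weight $n^2$, and $n-2$ tasks of weight~$1$. If the heavy tasks
share a resource, either can move and lower its load from at least $2n^2$
to at most $n^2+n-2$. So a Nash assignment separates them. Every task then
has load at least $n^2$, and the cost is at least $n^3$. Placing the heavy
tasks on one resource and the light tasks on the other costs
$4n^2+(n-2)^2\leq 5n^2$.
\end{proof}

\section{Conclusions}

The $4w_{\max}$ bound of Berenbrink, Goldberg, Goldberg and Martin follows
from the Nash condition for a single task and a count of the tasks on each
resource. Using the Nash conditions of all tasks shows that the worst-case
coordination ratio is $\Theta(\sqrt{w_{\max}})$. Their example with two
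identical resources is therefore extremal up to a constant factor, even
among instances with arbitrary delays. We have not determined the best
constant.

\end{document}
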